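\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\cC}{{\mathcal C}}

\begin{document}
\title[Monotone paths in plane triangulations]
{The minimum number of monotone paths \\ in a plane triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A path in a straight-line triangulation of a planar point set is monotone
if some linear functional increases along it. Every triangulation with $n$
vertices is known to have $\Omega(n^2)$ monotone paths, while the best
known construction has $O(n^{3.17})$ of them.

This paper closes the gap. The minimum number of monotone paths is shown
to be of order $n^2(\log\log\log\log n)^2$.
\end{abstract}

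\maketitle

\section{Introduction and results}
\label{sec:intro}

Let $T$ be a triangulation of a set of $n$ points in general position in
the plane, that is, a subdivision of their convex hull into triangles
which has these points as its vertices. A generic linear functional
orients each edge of $T$ towards its higher endpoint. A path with at least
one edge is called \emph{monotone} if it is a directed path for some
functional. Its endpoints are arbitrary, the functional may depend on the
path, and a path is identified with its reverse. We write $\mu(T)$ for the
number of monotone paths of $T$ and $m(n)$ for the minimum of $\mu(T)$
over all triangulations with $n$ vertices.

The extreme values of $\mu(T)$ were studied by Dumitrescu, L\"offler,
Schulz and T\'oth \cite{DLST}. The maximum is exponential in $n$, with a
base between $1.7003$ and $1.7864$ \cite{DLST,DMT}. For the minimum, the
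bounds of \cite{DLST} are
\[ m(n)=\Omega(n^2) \qquad\text{and}\qquad
   m(n)=O(n^{2\log 3}\log^2 n)=O(n^{3.17}), \]
and we are not aware of any later improvement. Here and below logarithms
are to base two, and $\log^{(j)}$ denotes the $j$-fold iterated logarithm.
The quadratic bound reflects the fact, which goes back to Arkin, Connelly
and Mitchell \cite{ACM}, that any two vertices are joined by a monotone
path. Two questions are left open by these bounds:
\begin{itemize}
\item what is the correct exponent of $n$, and
\item can a typical pair of vertices be joined by only a bounded number of
monotone paths?
\end{itemize}
Our result answers both. The exponent is two, and yet $m(n)/n^2$ tends to
infinity.

\begin{theorem} \label{thm:main}
There are constants $c_1,c_2>0$ such that
\[ c_1\, n^2\,(\log^{(4)} n)^2 \ \le \ m(n) \ \le \
   c_2\, n^2\,(\log^{(4)} n)^2 \]
for all sufficiently large $n$.
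\end{theorem}

The starting point is the work of Athanasiadis, De Loera and Zhang
\cite{ADZ} on polytopes with one fixed functional. They show
\cite[Lemma~4.1]{ADZ} that the number of directed paths from the source to
the sink equals
\begin{equation} \label{eq:ADZ}
1+\sum_v \,(d_v-1)\,\mu_v ,
\end{equation}
where $v$ ranges over the vertices other than the sink, $d_v$ is the
outdegree of $v$ and $\mu_v$ counts the directed paths from the source to
$v$. They obtain their sharp lower bound from the inequality $\mu_v\ge1$.
In the plane, this says that every face across which a path can be flipped
accounts for a new path. We extend this count from faces to pairs of
faces, allowing the functional to vary (Lemma~\ref{lem:count}), and deduce
the lower bound of Theorem~\ref{thm:main}. Formula~(\ref{eq:ADZ}) also
guides the construction: vertices of large outdegree should form an
arborescence, so that each of them is reached by a single path.

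Some further ideas are borrowed. The rotation of an extreme monotone path
comes from \cite{ACM}, the relation ``above'' among faces is standard for
planar acyclic graphs \cite{TP}, and Lemma~\ref{lem:sample} is a sunflower
argument in the spirit of \cite{ER}. Recursive constructions from flat
zigzags were used in \cite{DRT} to avoid long monotone paths.

Section~\ref{sec:pre} contains two lemmas about pairs of faces. The lower
and upper bounds are proved in Sections~\ref{sec:lower}
and~\ref{sec:upper}, respectively, and Section~\ref{sec:conclusions} lists
some open problems. No result from the literature is needed in the proofs.

\section{Preliminaries}
\label{sec:pre}

The \emph{faces} of $T$ are its triangles, and $F\ge n-2$ denotes their
number. Two faces are \emph{separate} if they are distinct and share no
edge. We fix a point $x_\Delta$ in the interior of each face $\Delta$.

\subsection{Rotating the functional}

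A direction $t$ is \emph{generic} if the functional
$f_t(x,y)=x\cos t+y\sin t$ takes distinct values on the vertices. Words
such as higher, top and ascending then refer to $f_t$. Every vertex except
the top vertex of $T$ has a higher neighbor. We let $U_t(\Delta)$ be the
set of vertices which can be reached from the top vertex of $\Delta$ by an
ascending path, possibly of length zero. A face $\Delta'$ is \emph{above}
$\Delta$ in direction $t$ if its bottom vertex lies in $U_t(\Delta)$. In
that case all vertices of $\Delta'$ lie in $U_t(\Delta)$, and $\Delta$ is
above $\Delta'$ in direction $t+\pi$.

It is convenient to give all ascending paths a common endpoint. Divide the
circle of directions into three arcs of length $2\pi/3$ and add four
points $o_1,o_2,o_3,o$ outside $T$. Join $o_i$ to $o$, and to each vertex
of $T$ which is the top vertex for some generic direction in the $i$th
arc. These edges can be drawn as noncrossing curves outside $T$. We call
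$o_1,o_2,o_3$ the \emph{auxiliary vertices} and set
$U_t^+(\Delta)=U_t(\Delta)\cup\{o_i\}$ when $t$ lies in the $i$th arc. A
\emph{$t$-route} from $\Delta$ is a curve which runs straight from
$x_\Delta$ to the top vertex of $\Delta$, follows an ascending path to the
top vertex of $T$, and continues through $o_i$ to $o$.

\begin{lemma} \label{lem:rotate}
Let $\Delta$ be a face.
\begin{enumerate}
\item[(a)] Every face separate from $\Delta$ is above $\Delta$ in some
direction.
\item[(b)] Let $\Delta_1,\Delta_2$ be separate from $\Delta$. Suppose that
$\Delta_i$ is above $\Delta$ in direction $t_i$, but in neither of the
generic directions $s,s'$, for $i=1,2$. Suppose also that the closed curve
formed by an $s$-route and an $s'$-route from $\Delta$ has different
winding numbers about $x_{\Delta_1}$ and $x_{\Delta_2}$. Then $t_1$ and
$t_2$ lie in different components of the circle with $s$ and $s'$ removed.
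\end{enumerate}
\end{lemma}

\begin{proof}
Fix a face $\Delta'$ separate from $\Delta$, write $x'=x_{\Delta'}$ and
regard $t$ as a real number. A \emph{$t$-ray} is a $t$-route whose last
two edges have been replaced by a half-line in direction $t$. As $z$ runs
along a $t$-ray, follow the argument of $z-x'$ continuously, starting from
a fixed value. It tends to $t+2\pi j$ for some integer $j$, the
\emph{index} of the ray. Let $j^-(t)$ and $j^+(t)$ be the least and
greatest index of a $t$-ray. These functions are constant between
consecutive nongeneric directions and satisfy
$j^\pm(t+2\pi)=j^\pm(t)-1$.

Since $f_t$ increases along $t$-rays, two of them have different indices
exactly when they pass on opposite sides of $x'$, and then the indices
differ by one. Such a pair exists if and only if $\Delta'$ is above
$\Delta$. Indeed, if it is above, we may go around it on either side.
Conversely, if $\Delta'$ lies between two rays, then a path descending
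from its bottom vertex to the bottom vertex of $T$ must meet one of them.
Note also that $j^+$ is the index of the ray which always takes the
rightmost ascending edge.

Let $t$ be nongeneric and let $t_-<t<t_+$ be close to it. We claim that
\begin{equation} \label{eq:index}
j^-(t_-) \ \le \ j^+(t_+) \ \le \ j^+(t_-).
\end{equation}
It suffices to find a $t_-$-ray with the same index as the rightmost
$t_+$-ray. An edge on which $f_t$ is constant ascends for $t_+$ only when
it is traversed to the left. Thus $f_t$ increases strictly along the
rightmost $t_+$-ray until it reaches its maximum on $T$, and this part of
the ray ascends for $t_-$ as well. The remaining part can be replaced by
one which ascends for $t_-$, within a half-plane which avoids $x'$. This
proves the claim, unless $\Delta$ has different top vertices $u$ and $v$
for $t_-$ and $t_+$. If $uv$ is a boundary edge in that case, the same
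replacement applies. Otherwise, let $uvw$ be the other face on $uv$. The
rightmost $t_+$-ray begins with $x_\Delta,v,w$, and we replace this by
$x_\Delta,u,w$. The index does not change, because $\Delta'\ne uvw$.

By (\ref{eq:index}), the function $j^+$ is nonincreasing, and so is $j^-$,
by reflection. Hence each of them drops exactly once in a full turn. If
they were equal, (\ref{eq:index}) would force them to be constant. They
differ, therefore, on a single nonempty arc $A$ of directions, and this
proves (a).

Suppose that $s\le s'<s+2\pi$ lie outside $A$. Join an $s$-ray and an
$s'$-ray by a large circular arc, running from direction $s$ to direction
$s'$. The winding number of the resulting closed curve about $x'$ is the
difference of the two indices. It equals one if $A$ lies between $s$ and
$s'$, and zero otherwise. Closing the curve through $o$ instead changes
the winding numbers about all interior points of $T$ by the same amount,
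and (b) follows.
\end{proof}

\subsection{Counting by polygon flips}

For every ordered pair of separate faces we choose a direction
$\tau(\Delta,\Delta')$ in which $\Delta'$ is above $\Delta$, in such a way
that $\tau(\Delta',\Delta)=\tau(\Delta,\Delta')+\pi$. The \emph{shadow} of
$\Delta$ away from $\Delta'$ is the set
\[ S(\Delta,\Delta') \, = \, U_t(\Delta), \qquad\text{where }
   t=\tau(\Delta,\Delta')+\pi . \]
We define $S^+(\Delta,\Delta')=U^+_t(\Delta)$ similarly. The sets
$S^+(\Delta,\Delta')$ and $S^+(\Delta',\Delta)$ are disjoint, as one sees
by comparing heights.

\begin{lemma} \label{lem:count}
We have
\[ \mu(T) \ \ge \ \sum_{\{\Delta,\Delta'\}} \,
   |S(\Delta,\Delta')|\cdot|S(\Delta',\Delta)| , \]
where the sum ranges over all unordered pairs of separate faces.
\end{lemma}

\begin{proof}
Fix two vertices $w,w'$. Assign a variable to each oriented edge, with a
change of sign under reversal. Paths from $w$ to $w'$ and boundaries
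$\partial\Delta$ of faces then become linear forms, and the forms
$\partial\Delta$ are linearly independent. Let $V$ be the span of the
squares of the monotone paths from $w$ to $w'$.

Suppose that $w\in S(\Delta,\Delta')$ and $w'\in S(\Delta',\Delta)$. In
direction $\tau(\Delta,\Delta')$ we can ascend from $w$ to the bottom of
$\Delta$, pass on either side of $\Delta$, ascend to the bottom of
$\Delta'$, pass on either side of $\Delta'$ and ascend to $w'$. For
suitable orientations of the two faces, this gives four monotone paths
$\gamma$, $\gamma+\partial\Delta$, $\gamma+\partial\Delta'$ and
$\gamma+\partial\Delta+\partial\Delta'$. A signed sum of their squares
equals $2\,\partial\Delta\cdot\partial\Delta'$, so this product lies in
$V$. The products for distinct unordered pairs are linearly independent.
Hence there are at least as many monotone paths from $w$ to $w'$ as there
are such pairs. Now sum over $\{w,w'\}$.
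\end{proof}

\section{On the lower bound}
\label{sec:lower}

Throughout this section, $r\ge20$ is an integer such that
$\mu(T)\le r^2F^2/20$. We will show that $\log^{(4)}F\le 3r+10$. The
argument applies the following lemma twice, and each application accounts
for two of the four logarithms. We set $L(\kappa)=2^{8^\kappa}$. For
indexed faces we abbreviate $x_{\Delta_i}$, $K(\Delta_i)$,
$S(\Delta_i,\Delta_j)$ and $\tau(\Delta_i,\Delta_j)$ as $x_i$, $K_i$,
$S_{ij}$ and $\tau_{ij}$.

\begin{lemma} \label{lem:sample}
Let $\kappa\ge r$ be an integer with $F\ge L(\kappa)$ and let $X$ be a set
of at least $F/4$ faces. Suppose that each $\Delta\in X$ is assigned a set
$K(\Delta)$ of at most $\kappa$ vertices, possibly auxiliary, which
includes the vertices of $\Delta$. Then there exist a set $H$ and pairwise
separate faces $\Delta_1,\dots,\Delta_{\kappa^3}\in X$ such that, for all
distinct $i,j,l$,
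\begin{enumerate}
\item[(i)] $K_i\cap K_j=H$,
\item[(ii)] $K_i\setminus H$ contains a vertex of $\Delta_i$ and no
auxiliary vertex,
\item[(iii)] $|S_{ij}|\le L(\kappa)$, and
\item[(iv)] $S^+_{jl}\cap K_i\subseteq H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\kappa^{11}$. For nonempty $Y\subseteq X$, set $y=qF/|Y|$ and let
$H$ be the intersection of the sets $K(\Delta)$ for $\Delta\in Y$. Start
with $Y=X$. As long as some vertex outside $H$ lies in $K(\Delta)$ for
more than $|Y|/y^3$ faces $\Delta\in Y$, replace $Y$ by the set of these
faces. Each step enlarges $H$ and replaces $y$ by a number less than
$y^4$. The process stops after at most $\kappa$ steps, with
$q\le y\le(4q)^{4^\kappa}$. Hence $y^2\le L(\kappa)$ and $|Y|\ge q$.

Choose the $\Delta_i$ from $Y$ independently and uniformly at random. Each
of the following events has probability at most $2\kappa/q$.
\begin{itemize}
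\item $\Delta_i$ and $\Delta_j$ are not separate.
\item All vertices of $\Delta_i$ lie in $H$. (By planarity, at most
$2\kappa$ faces have this property.)
\item $K_i\setminus H$ contains an auxiliary vertex.
\item $K_i\setminus H$ meets $K_j$.
\item $\Delta_i,\Delta_j$ are separate and $|S_{ij}|>y^2$. (By
Lemma~\ref{lem:count}, separate pairs contribute at most
$2\mu(T)/|Y|^2\le\kappa^2y^2/q^2$ to the mean of $|S_{ij}|$.)
\item $\Delta_j,\Delta_l$ are separate, $|S_{jl}|\le y^2$ and
$K_i\setminus H$ meets $S_{jl}$. (Given $\Delta_j$ and $\Delta_l$, the
probability is at most $y^2/y^3$.)
\end{itemize}
There are at most $2\kappa^9$ such events and $4\kappa^{10}/q<1$, so some
choice avoids them all.
\end{proof}

We note a consequence of (ii) and (iv): the face $\Delta_i$ is not above
$\Delta_j$ in the direction $\tau_{jl}+\pi$ which defines $S_{jl}$.

Let $L_1=L(r+3)$. Call a face $\Delta$ \emph{central} if there are three
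generic directions $t$ for which $|U_t(\Delta)|\le L_1$ and such that the
three sets $U^+_t(\Delta)$ have empty intersection. The last condition
holds whenever the three directions lie in no open half-circle, since
$f_t(v)>f_t(x_\Delta)$ for all $v\in U_t(\Delta)$.

\begin{lemma} \label{lem:many}
If $F\ge L_1$, then at least $F/4$ faces are central.
\end{lemma}

\begin{proof}
At least $F/2$ faces $\Delta$ have a generic direction $\beta_\Delta$ with
$|U_{\beta_\Delta}(\Delta)|\le r$. Otherwise more than $F^2/20$ terms in
Lemma~\ref{lem:count} would exceed $r^2$. Suppose that the set $X$ of
those which are not central has at least $F/4$ elements. Apply
Lemma~\ref{lem:sample} with $\kappa=r+3$, letting $K(\Delta)$ consist of
$U^+_{\beta_\Delta}(\Delta)$ and the vertices of $\Delta$. Write $\beta_j$
for $\beta_{\Delta_j}$.

For each vertex of $T$, fix at most three neighbors so that one of them is
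higher in every generic direction in which the vertex is not the top one.
At an interior vertex this is possible by Carath\'eodory's theorem, and at
a boundary vertex we take the two boundary neighbors. Let $P_j$ be a
$\beta_j$-route from $\Delta_j$ which, within $T$, only moves from a
vertex to one of its fixed neighbors. By (ii), this route meets $H$. There
are at most $6\kappa$ possibilities for its first vertex in $H$ together
with the next vertex. So four of the routes share both vertices, say $h$
and $h'$. Their initial parts $Q_j$, from $x_j$ to $h$, are pairwise
disjoint except at $h$. Number them $Q_1,\dots,Q_4$ in their order around
$h$, starting from the edge $hh'$.

One of the disjoint sets $S^+_{23}$ and $S^+_{32}$ avoids $h$. By symmetry
we may assume that the first one does. Let $P'$ be a route from $\Delta_2$
in the direction $s=\tau_{23}+\pi$. The closed curve formed by $P_2$ and
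$P'$ passes through $h$ exactly once. By (i) and (iv), the curves $Q_1$
and $Q_4$ meet it only at $h$, where they arrive on opposite sides. Its
winding numbers about $x_1$ and $x_4$ are therefore different. By (i),
(ii) and (iv), neither $\Delta_1$ nor $\Delta_4$ is above $\Delta_2$ in
direction $\beta_2$ or $s$.

Lemma~\ref{lem:rotate} (b) now shows that $\tau_{2i}$ lies in an arc of
length at most $\pi$ bounded by $\beta_2$ and $s$, for some $i\in\{1,4\}$.
The directions $\beta_2$, $s$ and $\tau_{2i}+\pi$ then lie in no open
half-circle. The corresponding sets $U_t(\Delta_2)$ have at most $L_1$
elements, by (iii). Thus $\Delta_2$ is central, a contradiction.
\end{proof}

\begin{lemma} \label{lem:few}
If $F\ge L(3L_1+6)$, then fewer than $F/4$ faces are central.
\end{lemma}

\begin{proof}
Suppose otherwise and apply Lemma~\ref{lem:sample} to the central faces,
with $\kappa=3L_1+6$. Here $K(\Delta)$ consists of the vertices of
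$\Delta$ and the three sets $U^+_t(\Delta)$ which show that $\Delta$ is
central. Choose a route from $\Delta_j$ in each of its three directions.
Their first vertices in $H$ exist, by (ii), and are not all equal. So two
of the routes first meet $H$ at distinct vertices $a$ and $b$. Since
$\kappa^3\ge11\kappa^2$, we can keep eleven faces with the same pair
$\{a,b\}$.

For each of these, the union of the two initial parts of routes contains a
simple arc from $a$ to $b$. The eleven unions are pairwise disjoint except
at $a$ and $b$, so the arcs divide the sphere into eleven regions. Number
the faces $\Delta_1,\dots,\Delta_{11}$ in the cyclic order of their arcs,
so that $o$ lies between the last arc and the first. Retain only the six
arcs with odd index. They bound regions $R_2,R_4,\dots,R_{10}$, with
$x_j\in R_j$, and a region $R_0$ which contains $o$.

Let $j,l$ be distinct even indices. By (iv), a route from $\Delta_j$ in
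direction $\tau_{jl}+\pi$ can meet the retained arcs only at $a$ or $b$.
It has to leave $R_j$, so $S^+_{jl}$ contains $a$ or $b$. The same holds
for the disjoint set $S^+_{lj}$. Hence $S^+_{jl}$ contains exactly one of
$a,b$, which we denote by $h_{jl}$, and
\begin{equation} \label{eq:hubs}
h_{jl}\ne h_{lj}.
\end{equation}
The route runs inside $R_j$ until it reaches $h_{jl}$, and inside $R_0$
afterwards.

We claim that $h_{ji}=h_{jl}$ for even $i<j<l$. If not, consider routes
from $\Delta_j$ in the directions $s=\tau_{ji}+\pi$ and
$s'=\tau_{jl}+\pi$. They form a closed curve which avoids $R_i$ and $R_l$
and passes once through $b$, between $R_j$ and $R_0$. Its winding numbers
about $x_i$ and $x_l$ are thus different. The face $\Delta_i$ is not above
$\Delta_j$ in direction $s'$, by (ii) and (iv), nor in direction $s$, in
which it is below. The same applies to $\Delta_l$. By
Lemma~\ref{lem:rotate} (b), the directions $s+\pi$ and $s'+\pi$ lie in
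different components of the circle with $s$ and $s'$ removed. This is
impossible, and the claim follows.

Consequently, for $j\in\{4,6,8\}$ the vertex $h_{jl}$ does not depend on
$l$. Two of these three indices give the same vertex, contrary to
(\ref{eq:hubs}).
\end{proof}

\medskip
\noindent
\textit{Proof of the lower bound in Theorem~\ref{thm:main}.}
Lemmas~\ref{lem:many} and~\ref{lem:few} imply that $F<L(3L_1+6)$. Hence
$\log\log F<9L_1+18$ and $\log^{(4)}F\le3r+10$. For large $n$ we can thus
choose $r\ge20$ of order $\log^{(4)}n$ so that this inequality fails, and
then $\mu(T)>r^2F^2/20$.
\qed

\section{On the upper bound}
\label{sec:upper}

The triangulations will be obtained by repeated substitution. We first
state the effect of one substitution, then deduce the upper bound, and
finally carry out the construction.

A path is \emph{rightward} if the $x$-coordinate increases along it. A
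\emph{cell} is a triangulation of a triangle, with no vertical edge and no
two parallel edges, in which at most twenty rightward paths start or end
at the apex. Here the three corners, in order of their $x$-coordinates,
are called the \emph{left corner}, the \emph{apex} and the \emph{right
corner}. For a cell we denote by
\begin{itemize}
\item $\nu$ the number of vertices and $\mu$ the number of monotone paths,
\item $\xi$ the number of rightward paths,
\item $\lambda$ the number of rightward paths starting at the left corner,
\item $\rho$ the number of rightward paths ending at the right corner, and
\item $\alpha$ the number of rightward paths doing both.
\end{itemize}
Reflection in a vertical line exchanges $\lambda$ and $\rho$ and preserves
the other numbers. A sufficiently small perturbation changes none of them,
so the vertices of a cell can always be put in general position.

\begin{example} \label{ex:ladder} \rm
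The \emph{ladder} of size $q$ has a \emph{base} from $p=(0,0)$ to
$h=(3,0)$ and a \emph{chain} $c_0,u_1,c_1,\dots,u_{q+1},c_{q+1}$, where
\[ c_i=(2,10^{-2i}), \qquad u_i=(1,10^{1-2i}). \]
Each vertex of the chain is joined to the next one, to $p$ and to $h$. The
result is a cell with corners $p,c_0,h$, and it remains one if the chain
is cut off at any point. Its rightward paths are the subpaths of the paths
$p,u_i,c_j,h$ with $j\in\{i-1,i\}$, together with $O(\nu)$ shortcuts of
these, so $\alpha,\lambda,\rho,\xi=O(\nu)$. Any path meets the chain in at
most three subpaths, so $\mu=O(\nu^6)$.
\qed
\end{example}

Call an integer $k$ \emph{admissible} if $k=q_1q_2\cdots q_d$, where
$d\ge2$, $q_1=2$, $q_\ell=q_1\cdots q_{\ell-1}$ for $1<\ell<d$ and
$1\le q_d\le q_1\cdots q_{d-1}$. Then $d\le\log\log k+2$ and
$q_1+\cdots+q_d=O(\sqrt k)$. For every $x\ge2$ there is an admissible
$k\in[x,2x]$, and we indicate such a choice by $k\approx x$.

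\begin{proposition} \label{prop:subst}
There is an integer $C$ with the following property. For every cell $\cC$
and every admissible $k\ge C$ there is a cell $\cC'$, containing $k$
disjoint affine copies of $\cC$, such that $k\nu\le\nu'\le k(\nu+C)$ and
\begin{align*}
\alpha' &\le k\alpha+k^C, &
\lambda' &\le k(\lambda+C\alpha)+k^C,\\
\xi' &\le Ck\,\xi\log\log k+k^C, &
\rho' &\le k(\rho+C\alpha\log\log k)+k^C,
\end{align*}
\[ \mu' \ \le \ Ck^2\rho^2\log^2k+k^C\xi+k^{5/3}\mu . \]
\end{proposition}

\medskip
\noindent
\textit{Proof of the upper bound in Theorem~\ref{thm:main}.}
Write $\bar\alpha,\bar\lambda,\bar\rho$ for $\alpha,\lambda,\rho$ divided
by $\nu$, and let $\bar\mu=\mu/\nu^2$. Suppose that $k$ exceeds a suitable
constant, that $\nu\ge k^{2C}$ and that $\xi\le\nu^{3/2}$. Then
$\xi'\le(\nu')^{3/2}$ and
\begin{align*}
\bar\alpha' &\le \bar\alpha+\nu^{-1/2}, &
\bar\lambda' &\le \bar\lambda+C\bar\alpha+1,\\
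\bar\rho' &\le \bar\rho+C\bar\alpha\log\log k+1, &
\bar\mu' &\le C\bar\rho^{\,2}\log^2k+1+k^{-1/3}\bar\mu .
\end{align*}
Given a large $n$, we start from a cell of Example~\ref{ex:ladder} with
$\nu_0$ vertices and perform three rounds of substitutions:
\begin{enumerate}
\item[(1)] Substitute $40C$ times with $k\approx n^{1/(43C)}$.
\item[(2)] Substitute once with $k\approx\log^9n$, and then reflect.
\item[(3)] Substitute with $k_1\approx(\log\log n)^{12}$, then with
$k_2\approx\log^9k_1$, with $k_3\approx\log^9k_2$ and so on, stopping
after the first $k_i$ which is less than a large constant.
\end{enumerate}
Let $\Pi$ be the product of all these values of $k$ and take
$\nu_0=\lceil n/\Pi\rceil=n^{3/43+o(1)}$. The assumptions above then hold
at every step. The terms $\nu^{-1/2}$ decrease geometrically, so
$\bar\alpha=O(1)$ throughout.

Initially $\bar\mu=O(\nu_0^4)$, which is less than $n^{40/129}$. After the
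first round, therefore, $\bar\rho=O(\log\log n)$ and
$\bar\mu=O(\log^3n)$. The second round gives
$\bar\mu=O((\log\log n)^4)$. Only a bounded number of substitutions has
been made so far, so $\bar\lambda=O(1)$ before the reflection and
$\bar\rho=O(1)$ after it.

Let $R=\log^{(4)}n$. In the third round, $\log\log k_1=O(R)$ and
$\log\log k_{i+1}\le\frac12\log\log k_i$. Hence $\bar\rho=O(R)$ throughout
this round. Since $k_{i+1}^{-1/3}\le\log^{-3}k_i$, induction shows that
$\bar\mu\le C'R^2\log^2k_i$ after its $i$th step, for a constant $C'$. The
last $k_i$ is bounded, so that $\bar\mu=O(R^2)$ in the end.

The final cell has between $n$ and $n+O(\Pi)$ vertices and contains $\Pi$
copies of the initial one. In each copy the last vertex of the chain has
degree three. Deleting it leaves a triangulation and creates no path. By
deleting a bounded number of vertices from each copy, we arrive at exactly
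$n$ vertices and $O(n^2R^2)$ monotone paths.
\qed

\medskip
We now construct $\cC'$. We use the functionals $y-\sigma x$ for real
$\sigma$, since every monotone path, suitably oriented, ascends for one of
them. An edge ascends to the right if its slope exceeds $\sigma$. If its
slope is less than $\sigma$, it ascends to the left and we say that it has
\emph{turned}. A \emph{flat copy} of a figure is its image under a map
\[ (x,y)\mapsto(a_1x+a_2,\ a_3x+a_4+\varepsilon y) \]
with $a_1>0$ and small $\varepsilon\ne0$. It has the same rightward and
monotone paths as the original, and all its slopes are close to $a_3/a_1$.
Their order is preserved if $\varepsilon>0$.

\medskip
\noindent
\textbf{Step 1: the tree of ladders.}
Let $k=q_1\cdots q_d$ and $q_{d+1}=1$. On level one we place the ladder of
size $q_1$, and we write $a$ for its vertex $p$. Each ladder on level
$\ell\le d$ has $q_\ell$ \emph{children}, indexed by $2\le i\le q_\ell+1$.
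Child $i$ is a flat copy, with $\varepsilon>0$, of the ladder of size
$q_{\ell+1}$, having the edge $u_ih$ of its parent as base. It lies in the
face $u_ic_{i-1}h$. We join the vertex $c_{i-1}$ of the parent to the
vertex $c_0$ of the child by an edge, called \emph{link} $i$, which goes
to the right.

The $k$ ladders on level $d+1$ are \emph{terminal}. In each of them,
before it is flattened, we place a flat copy of $\cC$ inside the face
$pc_1u_2$, with left corner $p$ and right corner $c_1$, and join its apex
$w$ to $u_2$. The triangle $pwc_1$ is called \emph{marked}.

Each ladder $G$ is taken much flatter than its parent. It then has a
\emph{window} $J(G)$, a closed interval whose interior contains the slopes
of the edges of $G$, of its descendants and of their links (not counting
the link of $G$ itself), and which contains no other slope. The windows of
siblings are disjoint. Similarly, the slopes of the copy of $\cC$ in a
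terminal ladder $G$ lie in a tiny interval $I(G)\subset J(G)$ which
contains no other slope. Within a ladder, slopes increase in the order
\begin{equation} \label{eq:order}
\dots,\ u_{i-1}h,\ \ \text{link } i,\ \ c_{i-1}h,\ \ u_ic_i,\ \
u_ih,\ \dots
\end{equation}
In the coordinates of Example~\ref{ex:ladder} these five slopes are, up to
small errors, $10^{2-2i}$ times $-5$, $-2.9$, $-1$, $-0.09$ and $-0.05$.
All of them precede the slope of the base. The edges $u_ic_{i-1}$ and the
edges from $p$ to the chain come after the base.

\medskip
\noindent
\textbf{Step 2: the lane.}
All ladders share the vertex $h$. We replace it by a path, so that most
edges entering $h$ are no longer connected to the edges leaving it. Let
$v_1,\dots,v_M=a$ be the neighbors of $h$, ordered by the slopes
$s_1<\cdots<s_M$ of the edges $v_jh$. Choose a large number $\Sigma$ and
then a very small $\eta>0$. Let $h_j$ be the point of $v_jh$ with
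$x$-coordinate $3-\eta$. Let $z_j$ be the intersection of the line of
slope $\Sigma$ through $h_j$ with the line of slope $s_j-\sqrt\eta$
through $h_{j+1}$. It lies slightly to the left of both points. The
\emph{lane} is the path $h_1,z_1,h_2,\dots,z_{M-1},h_M$.

Delete $h$ and add the lane and the edges $v_jh_j$. Triangulate each
pentagon $v_jh_jz_jh_{j+1}v_{j+1}$ by the two diagonals from $v_j$. As an
exception, use the two diagonals from $v_{j+1}$ when $v_j$ is the right
corner of a marked triangle, so that $h_j$ is its only neighbor on the
lane. Finally, join the point $b=(4,\Sigma/2)$ to $a$, to $v_1$ and to all
vertices of the lane. This is possible because $y-\Sigma x/2$ is strictly
monotone along the lane. We obtain a triangulation $\cC'$ with corners
$a,h_M,b$. We perturb it slightly, keeping the copies of $\cC$ affine, so
that no two edges are parallel. Only strict inequalities between slopes
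and heights are used below.

The edge $z_jh_{j+1}$ and the edges from $v_j$ to the lane have slopes
arbitrarily close to $s_j$, and hence in the same windows. The edges
$z_jh_j$ and those at $b$ have slopes beyond all windows.

The \emph{skeleton} is obtained from $\cC'$ by erasing the interiors of
the marked triangles. It has $O(k)$ vertices. A path \emph{uses} a marked
triangle if it contains one of its sides.

\begin{lemma} \label{lem:skeleton}
The skeleton has the following properties.
\begin{enumerate}
\item[(a)] A rightward path uses at most one marked triangle. The left
corner of a marked triangle is reached from $a$ by a unique rightward
path, which has $d$ edges, and its right corner is joined to $b$ by a
unique rightward path, which has two edges.
\item[(b)] There are $k^{O(1)}$ monotone paths.
\item[(c)] No ascending path uses three marked triangles. Over all
$\sigma$, there are $O(3^dd\,k^2)$ ascending paths which use two, and they
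traverse the first to the right and the second to the left.
\item[(d)] For $\sigma\in I(G)$, there are $O(3^d)$ descending paths and
$O(\sqrt k)$ ascending paths which start at a corner of the marked
triangle of $G$. None of them uses another marked triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\sigma$, call a ladder \emph{fresh}, \emph{active} or \emph{spent}
according to whether $\sigma$ is below, in or above its window. The active
ladders, if any, form a chain of descendants starting on level one. Since
$\eta$ is small, fresh terminal ladders are lower than the lane and spent
ones are higher. Since terminal ladders are very flat, the same holds with
an active terminal ladder in place of the lane.

In a fresh ladder no edge has turned. Thus $p$ is the only lower neighbor
of $u_i$, apart from $w$ when $u_i$ is the vertex $u_2$ of a terminal
ladder. If the ladder is terminal, a path which has used its marked
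triangle can continue only through $u_2,c_1,c_2$ and nearby lane vertices,
whose edges have not turned, to the top vertex $b$. So it uses no further
marked triangle. Part (a) follows by letting $\sigma\to-\infty$.

In a spent ladder these orientations are reversed. In particular, the
marked triangle of a spent terminal ladder can be reached only from the
lane, directly or through $c_2,c_1,u_2$. A path which has used it stays
above the lane and above any active or fresh terminal ladder, so again it
uses no further marked triangle. We conclude that if a path uses two
marked triangles, then the first lies in an active ladder, the second lies
in a spent one, and there is no third.

\smallskip
\textit{Parts (c) and (d).}
Let $\sigma\in J(G)$ for a terminal ladder $G$. Consider an ancestor of
$G$ in which child $i$ is active. The order (\ref{eq:order}) determines
which of its edges have turned, and shows the following.
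\begin{enumerate}
\item[(A)] The lower neighbors of $u_i$ are $p$ and $c_i$, together with
vertices of $G$ and of the lane if child $i$ is $G$. Those of $c_i$ are
$p$ and $u_{i+1}$ (if present), and that of $u_{i+1}$ is $p$.
\item[(B)] Each of $c_{i-1},u_{i-1},\dots,u_1,c_0$ has a single higher
neighbor. This is the next vertex in the list or, for $c_0$, the other end
of its link. On level one, $c_0$ is followed by $b$.
\end{enumerate}
The chain of $G$ and the left end of its base are $v_j,\dots,v_{j+5}$ for
some $j$. Let $X$ consist of these vertices, the apex $w$, and $h_l,z_l$
for $j\le l\le j+6$. As $\sigma$ ranges over $J(G)$, only edges within $X$
change their orientation. The part of the lane before $X$ ascends towards
$h_1$, and no lane edge after $X$ has turned.

A path which descends from a corner of the marked triangle can leave $X$
only for the vertices $p$ and $c_i$ of the parent of $G$. By (A), it then
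has at most three ways to pass each level. So there are $O(3^d)$ such
paths, and they use no other marked triangle.

The slope of the marked side $pc_1$ exceeds those of $ph$ and $c_1h$. So
when $\sigma$ is in or above $I(G)$, the three corners are higher than the
lane. A path which ascends from one of them can then leave $X$ only for
the vertex $c_{i-1}$ of the parent. By (B), it continues along a single
path of length $O(q_1+\cdots+q_d)=O(\sqrt k)$, which uses no marked
triangle. This proves (d). It also shows that the first of two marked
triangles has not turned, which gives the orientations stated in (c).

Now let an ascending path use the marked triangles of $G$ and of a spent
ladder $G'$. There are $O(3^d)$ choices for it until it leaves $X$. It
must then follow the lane, because it cannot return to the lane from a
higher ladder. There are $O(1)$ ways to enter $G'$ and cross it to the
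left end of its base. From there, the continuation is forced. It climbs
through the vertices $u_i$ of spent ladders to the deepest common ancestor
of $G$ and $G'$, say on level $\ell$, and then follows (B). Hence it can
stop at $O(d+q_1+\cdots+q_\ell)$ places. At most
$k^2/(q_1\cdots q_{\ell-1})$ pairs $(G,G')$ have a common ancestor on
level $\ell$, and $q_\ell\le2q_1\cdots q_{\ell-1}$. Summing over all pairs
gives $O(3^dd\,k^2)$ paths, as claimed.

\smallskip
\textit{Part (b).}
There are $O(k)$ orientations, so we may fix $\sigma$. Apart from $b$, at
most one vertex outside the lane has its height within the range of
heights of the lane. Removing these two vertices and the edges between the
lane and the ladders cuts an ascending path into a bounded number of
pieces. Each piece lies in the lane or in the union of the ladders, and it
suffices to count pieces of the second kind.

A child, together with its descendants, is attached to the other ladders
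only at $u_i$ and through its link. If it is fresh or spent, it contains
$k^{O(1)}$ ascending paths. Indeed, in the fresh case each of its vertices
is the end of $O(d)$ such paths, since the vertices $u_i$ (other than
$u_2$ in terminal ladders) form an arborescence and there is no child at
$u_1$. The spent case is the reverse of this. Moreover, a path can pass
through a child, from one attachment to the other, only if the link has
turned and the child is not spent. In all other cases both attachments
point inwards or both point outwards. By (\ref{eq:order}), at most one
child of each active ladder can be passed, and if this child is fresh
there are just two ways to do so.

A path can leave the chain of an active ladder and return to it only
through $p$, through the link of that ladder or through this one child. It
therefore meets the chain in $O(1)$ subpaths. This leaves
$(2q_\ell+3)^{O(1)}$ choices on level $\ell$, and $k^{O(1)}$ choices for
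the initial and final segments in fresh or spent children. The product of
these numbers is $k^{O(1)}$.
\end{proof}

\medskip
\noindent
\textit{Proof of Proposition~\ref{prop:subst}.}
The bounds on $\nu'$ are clear. The rightward paths which end at the apex
$h_M$ involve only $a$, $z_{M-1}$ and the last two vertices of the chain
on level one. There are ten of them, and one rightward path starts at
$h_M$. So $\cC'$ is a cell.

Suppose that $\sigma$ lies in none of the intervals $I(G)$. Each copy of
$\cC$ then ascends entirely to the right or entirely to the left, and the
edges which an ascending path uses in a copy form a subpath. Replace this
subpath by a side of the marked triangle, moving an initial or final
vertex which is not a corner to the lowest or highest corner,
respectively. The result is an ascending path of the skeleton.

A rightward path thus uses at most one copy. Those which use no copy, or
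whose subpath in the copy starts or ends at its apex, number $k^{O(1)}$,
by Lemma~\ref{lem:skeleton} (b) and the definition of a cell. Any other
rightward path can be extended beyond its copy only along the two paths in
Lemma~\ref{lem:skeleton} (a). This gives the bounds on $\alpha'$,
$\lambda'$, $\rho'$ and $\xi'$.

We turn to $\mu'$. A path of the skeleton which uses at most one marked
triangle arises from at most $\xi$ paths of $\cC'$, and these contribute
$k^{O(1)}\xi$. If it uses two, then by Lemma~\ref{lem:skeleton} (c) both
subpaths, read from left to right, end at the right corner or at the apex.
Each can be chosen in $O(\rho)$ ways, so these paths contribute
$O(3^dd\,k^2\rho^2)=O(k^2\rho^2\log^2k)$.

Finally, let $\sigma\in I(G)$. An ascending path which uses no edge of the
copy in $G$ also ascends for a value just outside $I(G)$, and has been
counted. Since the copy is very flat, no other vertex has its height
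within the range of heights of the copy. So any other ascending path
consists of a monotone path of the copy, possibly preceded and followed by
paths as in Lemma~\ref{lem:skeleton} (d). Summing over $G$, these
contribute $O(3^dk^{3/2}\mu)$, which is at most $k^{5/3}\mu$ for large
$k$.
\qed

\section{Conclusions}
\label{sec:conclusions}

The table records what is now known about the number of monotone paths in
triangulations with $n$ vertices.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
 & lower bound & upper bound & source \\ \hline
minimum & $\Omega(n^2(\log^{(4)}n)^2)$ & $O(n^2(\log^{(4)}n)^2)$ &
Theorem~\ref{thm:main} \\ \hline
maximum & $\Omega(1.7003^n)$ & $O(1.7864^n)$ & \cite{DLST,DMT}
\end{tabular}
\medskip
\caption{Extreme values of $\mu(T)$}
\end{table}

The growth rate of the maximum is not addressed here and remains open. The
triangulations of Section~\ref{sec:upper} depend on vertices of very large
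degree, which raises the following question.

\begin{question}
What is the minimum number of monotone paths over all triangulations with
$n$ vertices and maximum degree at most a fixed constant?
\end{question}

One may also return to the setting of \cite{ADZ} and let the functional
vary there. Lemma~\ref{lem:rotate} relies on the directions forming a
circle, so a new argument seems to be needed.

\begin{question}
What is the minimum number of paths which are monotone for some linear
functional, over all simplicial $3$-dimensional polytopes with $n$
vertices?
\end{question}

\end{document}
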